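\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Short proofs of coding and cone avoidance\\ for the Schreier barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schreier barrier consists of the finite sets $s\subseteq\NN$ with
$|s|=1+\min s$. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey showed that the
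Thin Set and Free Set theorems for this barrier code $\emptyset^{(\omega)}$,
whereas the Rainbow Ramsey theorem admits strong cone avoidance. We give short
proofs of both results in their full generality. The original proof of cone
avoidance relies on finite-dimensional theorems of Wang and of Cholak and Patey.
Ours assumes only cone avoidance for $\Pi^0_1$ classes and for cohesive sets,
and yields Wang's theorem on free sets as a special case.
\end{abstract}

\section{Introduction and motivation}

A basic question about a Ramsey-type theorem is how much information a coloring
can force into all of its solutions. Jockusch~\cite{Joc} found a computable
$2$-coloring of triples whose infinite homogeneous sets all compute the halting
set. The Free Set, Thin Set and Rainbow Ramsey theorems (see~\cite{CGHJ,CM})
behave quite differently. Wang~\cite{Wang} proved that in any fixed dimension no
instance of them, however complicated, forces a non-computable set into all of
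its solutions. His argument goes through the Achromatic Ramsey Theorem, in which
a solution may use a bounded number of colors. The optimal bound was later found
by Cholak and Patey~\cite{CP}.

The simplest family of unbounded dimension for which Ramsey's theorem holds is
the Schreier barrier, and there the theorem has the strength of the
$\omega$-jump~\cite{CZ}. Carlucci, Gjetaj, Le Hou\'erou and Levy
Patey~\cite{CGLP} discovered that the three weak principles separate at this
level: thin sets and free sets can code $\emptyset^{(\omega)}$, while rainbows
still code nothing. They deduce the second fact from the hardest result of their
paper, strong cone avoidance for a Progressive Free Set Theorem. Carlucci and
Gjetaj~\cite{CG} have since extended the three principles to arbitrary barriers.
We know of no other proof of the cone avoidance theorem.

The proof in~\cite{CGLP} is a forcing argument which calls on two substantial
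theorems. Once finitely many elements of the solution have been chosen, they
impose on the later elements constraints which are not progressive. These are
met by applying Wang's theorem on free sets, whose proof is a separate induction
with forcing constructions of its own. In the other direction, the constraints
that later elements impose on the chosen ones are controlled by the theorem of
Cholak and Patey.

In this paper we give a proof that cites neither theorem. We regard a forbidden
configuration as an edge with one marked vertex, and allow all bounds to depend
on the set, possibly empty, of vertices below the marked one. If we cut $\NN$ in
two and keep the part of each edge that contains its marked vertex, then, after
some thinning, both sides are instances of the original problem. The constraints
above the cut can therefore be passed unsolved to the next stage. Wang's theorem
on free sets becomes a corollary, and there are no compatibility requirements
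between the chosen elements and the instance to maintain. The thinning needs
only some computable bound in the Achromatic Ramsey Theorem, and the same cut
proves one in about a page. For the coding theorem we write down a single
coloring and verify it by counting.

Several ingredients are borrowed. Quantifying over a compact class of instances,
and building several candidate solutions at once, go back to Seetapun~\cite{SS}
and to Dzhafarov and Jockusch~\cite{DJ}. Proposition~\ref{prop:ach} is a form of
Wang's achromatic theorem. We keep his scheme of induction and his reduction of
the dimension, but replace the three phases of his main step by one
construction. From~\cite{CGLP} we take the limit coloring on a finite interval
(our hypergraph $F$ in Lemma~\ref{lem:cut}), the device of adding a
counterexample to the current instance, and the passage from free sets to
rainbows. Coding jumps into thin sets through approximate settling times appears
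in~\cite{DDHMS,CP,CGLP}.

\subsection{Framework}

We write $[X]^{<\omega}$ for the family of finite subsets of $X$, and
$[X]^{\leq k}$ for those of size at most $k$. For sets $s$ and $t$, the relation
$s<t$ means that every element of $s$ is below every element of $t$; it holds
when either set is empty. In this notation a number stands for its singleton.
The subsystems $\RCA_0$ and $\ACA_0$ of second-order arithmetic
(see~\cite{Sim}) appear only in Corollary~\ref{cor:rm} and in a closing
question. The system $\ACA_0^+$ adds to $\ACA_0$ the existence of all
$\omega$-jumps.

\begin{definition}
Fix a set $D$. A set $X$ is \emph{$Z$-safe} if it is infinite and
$D\not\leq_T Z\oplus X$. A problem admits \emph{strong cone avoidance} if,
whenever $D\not\leq_T Z$, each of its instances, of whatever complexity, has a
$Z$-safe solution.
\end{definition}

We use the following two classical facts.

\begin{theorem}\label{thm:classical}
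Let $X$ be $Z$-safe.
\begin{enumerate}
\item[(1)] (Jockusch and Soare~\cite{JS}.) Every non-empty
$\Pi^0_1(Z\oplus X)$ subclass of $2^\NN$ has a member $g$ such that $X$ is
$(Z\oplus g)$-safe.
\item[(2)] (Folklore, see~\cite[Section~2]{Wang}.) If the sets $R_0,R_1,\dots$
are uniformly $Z$-computable, then $X$ has a $Z$-safe subset which, for each
$i$, is almost contained either in $R_i$ or in its complement.
\end{enumerate}
\end{theorem}

Item (2) is usually stated for $X=\NN$. The form above follows by relativizing
to $Z\oplus X$ and identifying $X$ with $\NN$.

\subsection{Organization of the paper}

In Section~\ref{sec:statements} we define the principles and state the two
theorems of~\cite{CGLP}. We prove the coding theorem in
Section~\ref{sec:coding}. The next two sections, which do not depend on it,
prove cone avoidance: Section~\ref{sec:ach} bounds the number of colors in a
fixed dimension, and Section~\ref{sec:cone} treats unbounded dimension.
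Section~\ref{sec:conclusion} compares the two theorems.

\section{Free sets, thin sets and rainbows for large sets}\label{sec:statements}

In this section we recall the terminology of~\cite{CGLP}. A finite set $s$ is
\emph{exactly $\omega$-large} if $|s|=1+\min s$, and $[\NN]^{!\omega}$ is the
family of all such sets. For $h:\NN\to\NN$, let $[\NN]^{\leq h(\cdot)}$ be the
family of non-empty finite sets $s$ with $|s|\leq h(\min s)$. A \emph{barrier}
is a family $B$ of non-empty finite sets, none included in another, such that
every infinite subset of $\NN$ has an initial segment in $B$. (As
in~\cite{CGLP}, all barriers have base $\NN$.) It is \emph{computably
$\omega$-bounded} if $B\subseteq[\NN]^{\leq h(\cdot)}$ for a computable $h$. The
Schreier barrier $[\NN]^{!\omega}$ is an example.

\begin{definition}[Thin sets, rainbows and free sets]
Let $B\subseteq[\NN]^{<\omega}$ and $H\subseteq\NN$, and let $B|H$ consist of
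the members of $B$ included in $H$.
\begin{enumerate}
\item[(1)] For $f:B\to\NN$, the set $H$ is \emph{thin} if $f$ omits some color
on $B|H$, and is a \emph{rainbow} if $f$ is injective on $B|H$.
\item[(2)] For $f:B\to[\NN]^{<\omega}$, the set $H$ is \emph{free} if
$f(s)\cap H\subseteq s$ for all $s\in B|H$. For $f:B\to\NN$ we apply this to
$s\mapsto\{f(s)\}$.
\end{enumerate}
\end{definition}

The principles $\TS^{!\omega}$ and $\FS^{!\omega}$ assert that every
$f:[\NN]^{!\omega}\to\NN$ has an infinite thin set and an infinite free set,
respectively. The principle $\FS^n$ is the analogue of $\FS^{!\omega}$ for
$n$-element sets. Finally, $\RRT^B_k$ asserts that every $f:B\to\NN$ which takes
each value at most $k$ times has an infinite rainbow.

\begin{theorem}[Coding~\cite{CGLP}]\label{thm:coding}
There is a computable $f:[\NN]^{!\omega}\to\NN$ such that
$\emptyset^{(\omega)}$ is uniformly computable from any infinite thin set
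together with a color that it omits. Every infinite free set for $f$ also
computes $\emptyset^{(\omega)}$.
\end{theorem}

\begin{definition}[Progressive and constrained colorings]
A coloring $f:[\NN]^{\leq h(\cdot)}\to[\NN]^{<\omega}$ is \emph{progressive} if
$f(s)\subseteq[\min s,\infty)$ for all $s$, and \emph{$h$-constrained} if
$|f(s)|\leq h(\min s)$ for all $s$.
\end{definition}

\begin{theorem}[Cone avoidance~\cite{CGLP}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(1)] Let $D\not\leq_T Z$ and let $h$ be $Z$-computable. Every progressive
$h$-constrained coloring $f:[\NN]^{\leq h(\cdot)}\to[\NN]^{<\omega}$ has an
infinite free set $G$ with $D\not\leq_T Z\oplus G$.
\item[(2)] If $B$ is a computably $\omega$-bounded barrier and $k\geq1$, then
$\RRT^B_k$ admits strong cone avoidance.
\end{enumerate}
\end{theorem}

\section{Large thin sets compute the $\omega$-jump}\label{sec:coding}

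In this section we prove Theorem~\ref{thm:coding} relative to an arbitrary
oracle $Z$. The last elements of an exactly $\omega$-large set are used to guess
settling times, and the color counts the elements below a guess. As usual, a
computation of at most $z$ steps queries only numbers $\leq z$.

Let $\mu_j(x)$ be the least number $\geq x$ that bounds the running times of all
convergent computations $\Phi_e^{Z^{(i)}}(e)$ with $i<j$ and $e\leq x$. Thus
$\mu_0(x)=x$, and $\mu_j(x)$ is non-decreasing in $j$ and in $x$. Given
$s=\{s_0<\dots<s_x\}$ with $s_0=x$, put
\[
A_0=Z,\qquad
A_{i+1}=\{e:\Phi_e^{A_i}(e)\text{ halts within }s_{x-i}\text{ steps}\}
\quad(i<x).
\]
For $j\leq x$, let $m_j(s)$ be the least number $\geq x$ that bounds the running
times of the computations $\Phi_e^{A_i}(e)$ with $i<j$, $e\leq x$ and
$e\in A_{i+1}$. This number is $Z$-computable from $j$ and $s$.

\begin{lemma}\label{lem:guess}
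Let $j\leq x$. If each of the last $j$ elements of $s$ exceeds the value of
$\mu_j$ at the preceding element, then $m_i(s)=\mu_i(x)$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Suppose that $i<j$ and that $A_i$ agrees with $Z^{(i)}$ on $[0,s_{x-i}]$, as it
does for $i=0$. The two oracles have the same computations of at most $s_{x-i}$
steps, and these include every convergent $\Phi_e^{Z^{(i)}}(e)$ with
$e\leq s_{x-i-1}$. So $A_{i+1}$ agrees with $Z^{(i+1)}$ on
$[0,s_{x-i-1}]\supseteq[0,x]$, with the same running times. The lemma follows by
induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
For $s\in[\NN]^{!\omega}$ with minimum $x$, let $f(s)+1$ be the first non-zero
term of the sequence
\[
|s\cap(x,m_j(s)]|,\qquad j=1,\dots,x,
\]
and let $f(s)=0$ if there is none. Suppose that the infinite set $H$ omits the
color $c$. We claim that
\begin{equation}\label{eq:count}
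|H\cap(\mu_{j-1}(x),\mu_j(x)]|\leq c
\qquad\text{whenever $x\in H$ and $1\leq j\leq x-c-1$.}
\end{equation}
Otherwise form $s$ from $x$, from $c+1$ elements of $H$ in this interval, and
from $x-c-1$ elements of $H$ above $\mu_j(x)$, the last $j$ of them spaced as in
Lemma~\ref{lem:guess}. The first $j$ terms of the sequence are then
$0,\dots,0,c+1$, so $f(s)=c$, a contradiction.

Given $j\geq1$ and $e$, take the least $x\in H$ with $x\geq\max(e,j+c+1)$, and
let $p(j,e)$ be the $(jc+1)$st element of $H$ above $x$. By~\eqref{eq:count},
$H$ has at most $jc$ elements in $(x,\mu_j(x)]$. Hence $p(j,e)>\mu_j(e)$, and
\begin{equation}\label{eq:jump}
Z^{(j)}=\{e:\Phi_e^{Z^{(j-1)}}(e)\text{ halts within }p(j,e)\text{ steps}\}.
\end{equation}
This recursion computes $Z^{(\omega)}$ uniformly from $Z$, $H$ and $c$. Finally,
if $H$ is free, then $H\setminus\{\min H\}$ omits the color $\min H$.
\end{proof}

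The count at level $j$ does not refer to higher jumps, which makes the proof
easy to formalize.

\begin{corollary}[\cite{CGLP}]\label{cor:rm}
Over $\RCA_0$, both $\TS^{!\omega}$ and $\FS^{!\omega}$ imply $\ACA_0^+$.
\end{corollary}

\begin{proof}
Fix $Z$. The coloring $f$ is primitive recursive in $Z$, so either principle
provides $H$, $c$ and $p$ as above. The proof of~\eqref{eq:count} for $j=1$ uses
only two values of $\mu_1$, which exist by $\Sigma^0_1$-induction. Hence $Z'$
exists by~\eqref{eq:jump}, and since $Z$ was arbitrary, $\ACA_0$ holds. Now
define $Z_0=Z,Z_1,Z_2,\dots$ by the recursion~\eqref{eq:jump}. This sequence
exists, being primitive recursive in $Z$ and $p$. Suppose that $Z_i=Z_{i-1}'$
for $0<i<j$. Then $\mu_0,\dots,\mu_j$ are arithmetical in the sequence, and the
proof above shows that $Z_j=Z_{j-1}'$. By arithmetical induction, the sequence
is the $\omega$-jump of $Z$.
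\end{proof}

\section{Achromatic sets avoid cones}\label{sec:ach}

In this section we set up the diagonalization and apply it to colorings of
bounded dimension. Fix $D$ and let $C=\{\langle x,D(x)\rangle:x\in\NN\}$. An
oracle computes $D$ if and only if $C$ is c.e.\ in it.

Given $Z$, let $W_e(G)$ be the $e$th set c.e.\ in $Z\oplus G$. For a finite set
$\sigma$, let $W_e[\sigma]$ be the part of $W_e(\sigma)$ enumerated without
querying $\sigma$ at any number $y>\sigma$. If $G$ is infinite, then $W_e(G)$ is
the increasing union of the sets $W_e[\sigma]$ over the finite initial segments
$\sigma$ of $G$, and $G$ is $Z$-safe if and only if $W_e(G)\neq C$ for all $e$.
Call $e$ an \emph{$m$-test} if $W_e[\sigma]=\NN$ when $|\sigma|>m$, and
$W_e[\sigma]=\emptyset$ otherwise. For each $m$ there are infinitely many
$m$-tests. They will ensure that the sets we build are infinite.

\begin{lemma}\label{lem:dich}
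Let $X$ be $Z$-safe, let $\Kc\subseteq2^\NN$ be a $\Pi^0_1(Z)$ class, and let
$\varphi(g,\rho,a)$ be a $\Sigma^0_1(Z)$ formula. One of the following holds.
\begin{enumerate}
\item[$(+)$] There are $a\notin C$ and $r\in\NN$ such that every $g\in\Kc$
satisfies $\varphi(g,\rho,a)$ for some $\rho\subseteq X\cap[0,r)$.
\item[$(-)$] There are $a\in C$ and $g\in\Kc$ such that $\varphi(g,\rho,a)$
fails for all finite $\rho\subseteq X$, and $X$ is $(Z\oplus g)$-safe.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes
$\Kc_a=\{g\in\Kc:(\forall\rho\in[X]^{<\omega})\,\neg\varphi(g,\rho,a)\}$ are
uniformly $\Pi^0_1(Z\oplus X)$. So $U=\{a:\Kc_a=\emptyset\}$ is c.e.\ in
$Z\oplus X$, whence $U\neq C$. If $a\in U\setminus C$, compactness gives $(+)$.
If $a\in C\setminus U$, Theorem~\ref{thm:classical}(1) gives $(-)$.
\end{proof}

The induction is shortest if each set receives a list of colors, and all sizes
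up to $n$ are colored at once.

\begin{definition}
Let $P$ be a finite set of colors. An \emph{$(n,k)$-coloring} is a map
$f:[\NN]^{<\omega}\to[P]^{\leq k}$ such that $f(s)=\emptyset$ whenever $|s|>n$.
We write $f[Y]=\bigcup\{f(s):s\in[Y]^{<\omega}\}$.
\end{definition}

\begin{proposition}\label{prop:ach}
Let $d_0=1$ and $d_{n+1}=d_n^2+1$. For every $(n,k)$-coloring $f$, every
$Z$-safe set $X$ has a $Z$-safe subset $G$ with $|f[G]|\leq kd_n$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all $Z$ and $k$. For $n=0$ take $G=X$. Assume
the result for $n$, put $d=d_n$, and let $f$ be an $(n+1,k)$-coloring. The empty
set contributes at most $k$ colors, so it suffices to assume that
$f(\emptyset)=\emptyset$ and to obtain $|f[G]|\leq kd^2$. Let $\Kc$ be the class
of $(n+1,kd)$-colorings $g$ with colors in $P$ and $g(\emptyset)=\emptyset$.
Since $P$ is finite, we may regard $\Kc$ as a $\Pi^0_1$ subclass of $2^\NN$.

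\medskip\noindent
\textbf{Claim} (Wang). \emph{If $g\in\Kc$ and $S$ is $(Z\oplus g)$-safe, then
$S$ has a $Z$-safe subset $Y$ with $|g[Y]|\leq kd^2$.}

\smallskip
By Theorem~\ref{thm:classical}(2), there is a $(Z\oplus g)$-safe
$S_1\subseteq S$ such that $\bar g(u)=\lim_{z\in S_1}g(u\cup\{z\})$ exists for
every finite $u$. As $\bar g$ is an $(n,kd)$-coloring, the induction hypothesis
gives a $(Z\oplus g)$-safe $S_2\subseteq S_1$ for which $L=\bar g[S_2]$ has at
most $kd^2$ elements. If $\rho\subseteq S_2$ is finite and $g[\rho]\subseteq L$,
then $g[\rho\cup\{z\}]\subseteq L$ for all large $z\in S_2$. Starting from
$\emptyset$, a greedy search computable in $g\oplus S_2$ therefore lists in
increasing order an infinite $Y\subseteq S_2$ with $g[Y]\subseteq L$. This
proves the claim.

\medskip
We build one candidate for $G$ for each $L\in[P]^{\leq kd^2}$. At each stage we
have a $Z$-safe set $S\subseteq X$ and, for each $L$, an index $e_L$ and a
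finite set $\sigma_L<S$ such that
\begin{equation}\label{eq:inv}
f(s)\subseteq L\quad\text{for every finite $s\subseteq\sigma_L\cup S$ that meets
$\sigma_L$.}
\end{equation}
Initially $S=X$, $e_L=0$ and $\sigma_L=\emptyset$. At each stage apply
Lemma~\ref{lem:dich} to $S$, $\Kc$ and the formula
\[
(\exists L\in[P]^{\leq kd^2})\
\bigl(g[\rho]\subseteq L\ \wedge\ a\in W_{e_L}[\sigma_L\cup\rho]\bigr).
\]

\textbf{Case $(+)$.} For each non-empty $t\subseteq[0,r)$, let
$f_t(u)=f(t\cup u)$ if $t<u$, and $f_t(u)=\emptyset$ otherwise. These are
finitely many $(n,k)$-colorings, so the induction hypothesis gives a $Z$-safe
$Y\subseteq S\setminus[0,r)$ with $|f_t[Y]|\leq kd$ for all of them. Put
$g(t)=f_t[Y]$ for these $t$, and $g(t)=\emptyset$ for all other $t$. Then
$g\in\Kc$, so there are $\rho\subseteq S\cap[0,r)$ and $L$ with
$g[\rho]\subseteq L$ and $a\in W_{e_L}[\sigma_L\cup\rho]$. If a finite
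$s\subseteq\rho\cup Y$ meets $\rho$, then
$f(s)\subseteq g(s\cap\rho)\subseteq L$. We replace $\sigma_L$ by
$\sigma_L\cup\rho$ and $S$ by $Y$, which therefore preserves~\eqref{eq:inv}.

\textbf{Case $(-)$.} Apply the claim to $g$ and $S$, let $L=g[Y]$, and replace
$S$ by $Y$. Then $a\notin W_{e_L}[\sigma_L\cup\rho]$ for all finite
$\rho\subseteq Y$.

\smallskip
In either case we end the stage by adding $1$ to $e_L$ for the chosen $L$.

Some $L$ is chosen infinitely often. Let $G\subseteq X$ be the union of the
successive values of $\sigma_L$. By~\eqref{eq:inv}, $f[G]\subseteq L$. If $G$
had finite size $m$, then $L$ would be chosen at a stage where $\sigma_L=G$ and
$e_L$ is an $m$-test. At that stage Case $(-)$ is impossible and Case $(+)$
enlarges $\sigma_L$. So $G$ is infinite. For each $e$, the stage at which $L$ is
chosen with $e_L=e$ provides a number $a$ on which $W_e(G)$ and $C$ differ.
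Hence $G$ is $Z$-safe.
\end{proof}

Only the computability of the sequence $(d_n)$ will matter. A reader willing to
quote the achromatic theorem from~\cite{Wang} or~\cite{CP}, as is done
in~\cite{CGLP}, may skip the preceding proof.

\section{Progressive free sets and rainbows avoid cones}\label{sec:cone}

In this section we prove Theorem~\ref{thm:main}. We first restate the problem in
a form that is preserved by cutting.

\begin{definition}[Sparse hypergraphs]
A \emph{marked edge} is a triple $(t,y,u)$, where $y\in\NN$ and $t,u$ are
finite, possibly empty, sets with $t<y<u$. A \emph{hypergraph} is a set $E$ of
marked edges, and we write $E(t,u)=\{y:(t,y,u)\in E\}$. A set is
\emph{$E$-independent} if it includes no set $t\cup\{y\}\cup u$ with
$(t,y,u)\in E$.

Given $b:[\NN]^{<\omega}\to\NN$, we say that $E$ is \emph{$b$-sparse} if, for
all $t$ and $u$,
\[
|E(t,u)|\leq b(t),\qquad\text{and}\qquad E(t,u)=\emptyset\ \text{ if }|u|>b(t).
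\]
\end{definition}

Fix $Z$ with $D\not\leq_T Z$. In this section \emph{safe} means $Z$-safe, and
\emph{sparse} means $b$-sparse for some $Z$-computable $b$. The hypergraph
itself may be arbitrarily complicated. The union of two sparse hypergraphs is
sparse, as we see by adding their bounds. Put $b^+(t)=b(t)\,d_{b(t)}$. The point
of the next lemma is that this bound does not depend on the position $r$ of the
cut.

\begin{lemma}\label{lem:cut}
Let $E$ be $b$-sparse with $b\leq_T Z$, let $X$ be safe, and let $r\in\NN$.
There are a safe $Y\subseteq X\setminus[0,r)$, a $b^+$-sparse $F$ and a sparse
$E^*$ such that $\rho\cup\tau$ is $E$-independent whenever $\rho\subseteq[0,r)$
is $F$-independent and $\tau\subseteq Y$ is $E^*$-independent.
\end{lemma}

\begin{proof}
For $t,v\subseteq[0,r)$, the map $f_{t,v}(w)=E(t,v\cup w)\cap[0,r)$ is a
$(b(t),b(t))$-coloring. Finitely many applications of
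Proposition~\ref{prop:ach} give a safe $Y\subseteq X\setminus[0,r)$ with
$|f_{t,v}[Y]|\leq b^+(t)$ for all such $t$ and $v$. Now cut the edges at $r$,
keeping the side of the marked vertex:
\begin{align*}
F&=\{(t,\,y,\,u\cap[0,r)):(t,y,u)\in E,\ y<r,\ u\setminus[0,r)\subseteq Y\},\\
E^*&=\{(t\setminus[0,r),\,y,\,u):(t,y,u)\in E,\ y\geq r\}.
\end{align*}
The set $F(t,v)$ is empty unless $t,v\subseteq[0,r)$ and $|v|\leq b(t)$, in
which case it equals $f_{t,v}[Y]$. So $F$ is $b^+$-sparse. The hypergraph $E^*$
is sparse with bound $t\mapsto\sum_{v\subseteq[0,r)}b(v\cup t)$. Finally, an
edge $(t,y,u)$ of $E$ inside $\rho\cup\tau$ yields an edge of $F$ inside $\rho$
if $y<r$, and an edge of $E^*$ inside $\tau$ if $y\geq r$.
\end{proof}

\begin{theorem}\label{thm:sparse}
Every sparse hypergraph $E$ has a safe independent set.
\end{theorem}

\begin{proof}
Starting from $(\emptyset,\NN,E)$, we define triples $(\sigma_e,X_e,E_e)$ with
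$\sigma_e$ finite, $X_e$ safe, $\sigma_e<X_e$ and $E_e$ sparse, in such a way
that the families
\[
\Tc_e=\{\sigma_e\cup\tau:\tau\in[X_e]^{<\omega}\text{ is $E_e$-independent}\}
\]
decrease. At stage $e$, let $b\leq_T Z$ be a bound for $E_e$. The $b^+$-sparse
hypergraphs $F$ form a $\Pi^0_1(Z)$ class, since any violation of the bound is
witnessed by finitely many edges. Apply Lemma~\ref{lem:dich} to $X_e$, this
class, and the formula
\[
\rho\text{ is $F$-independent}\ \wedge\ a\in W_e[\sigma_e\cup\rho].
\]

\textbf{Case $(+)$.} Lemma~\ref{lem:cut}, applied to $E_e$, $X_e$ and $r$, gives
$Y$, $F$ and $E^*$. As $F$ is $b^+$-sparse, there is an $F$-independent
$\rho\subseteq X_e\cap[0,r)$ with $a\in W_e[\sigma_e\cup\rho]$. The next triple
is $(\sigma_e\cup\rho,Y,E^*)$. By the lemma, $\Tc_{e+1}\subseteq\Tc_e$.

\textbf{Case $(-)$.} Let $F$ be the hypergraph provided. The next triple is
$(\sigma_e,X_e,E_e\cup F)$. Then $\Tc_{e+1}\subseteq\Tc_e$, and
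$a\notin W_e[\sigma]$ for all $\sigma\in\Tc_{e+1}$.

\smallskip
Let $G=\bigcup_e\sigma_e$. The empty set is always independent, so
$\sigma_i\in\Tc_i\subseteq\Tc_e$ for all $i\geq e$. Taking $e=0$ shows that $G$
is $E$-independent. If $G$ had finite size $m$, we could choose an $m$-test $e$
with $\sigma_e=G$. At that stage Case $(-)$ is impossible, because $\{y\}$ is
$F$-independent for every $y$ outside the finite set $F(\emptyset,\emptyset)$,
and Case $(+)$ enlarges $\sigma_e$. So $G$ is infinite. The number $a$ of stage
$e$ lies in $W_e(G)\setminus C$ in Case $(+)$, and in $C\setminus W_e(G)$ in
Case $(-)$. Hence $G$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $E_f$ consist of the marked edges $(t,y,u)$ such that $t\cup u$ is in
the domain of $f$ and $y\in f(t\cup u)$. A set is free for $f$ if and only if it
is $E_f$-independent. Since $f$ is progressive, every edge of $E_f$ has
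$t\neq\emptyset$, and so $\min(t\cup u)=\min t$. Therefore $E_f$ is $b$-sparse,
where $b(\emptyset)=0$ and $b(t)=h(\min t)$ otherwise. Now apply
Theorem~\ref{thm:sparse}.

(2) Choose a computable $h\geq k$ with $B\subseteq[\NN]^{\leq h(\cdot)}$, and
let $f:B\to\NN$ take each value at most $k$ times. For $s\in B$ put
\[
g(s)=\{\min(s'\setminus s):s'\in B\setminus\{s\},\ f(s')=f(s),\
\min s'\geq\min s\},
\]
and put $g(s)=\emptyset$ for the other $s\in[\NN]^{\leq h(\cdot)}$. The minima
exist because no member of $B$ includes another. The coloring $g$ is progressive
and $h$-constrained, so by (1) it has a safe free set $G$. If distinct
$s,s'\in B|G$ had the same color, say with $\min s\leq\min s'$, then
$\min(s'\setminus s)$ would lie in $g(s)\cap G$ but not in $s$. So $G$ is a
rainbow for $f$.
\end{proof}

The theorem on free sets that the original proof takes as an input is another
special case.

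\begin{corollary}[Wang~\cite{Wang}]
$\FS^n$ admits strong cone avoidance for all $n\geq1$.
\end{corollary}

\begin{proof}
For an instance $f$, the hypergraph $E_f$ is sparse with constant bound $n$.
\end{proof}

\section{Conclusions and perspectives}\label{sec:conclusion}

Sparse hypergraphs locate the difference between Theorems~\ref{thm:coding}
and~\ref{thm:main}. For any $f:[\NN]^{!\omega}\to\NN$ we have
$|E_f(t,u)|\leq1$, and every edge with $t\neq\emptyset$ satisfies
$|u|\leq\min t$. The only requirement of sparsity that can fail is thus the
bound on $|u|$ when $t=\emptyset$. The coloring of Section~\ref{sec:coding}
exploits exactly this failure: a single omitted color constrains sets of
arbitrarily large size. In the case of rainbows there is a choice of which
vertex of a collision to mark, and one can always choose it with
$t\neq\emptyset$.

In finite dimension, rainbows are in turn strong enough to produce free sets:
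Patey~\cite{Pat} derived $\FS^n$ from the Rainbow Ramsey theorem for sets of
size $2n+1$. We do not know whether this extends to unbounded dimension.

\begin{question}
Let $B$ be the Schreier barrier. Does $\RRT^B_2$ imply over $\RCA_0$ that, for
every $b$, every $b$-sparse hypergraph has an infinite independent set?
\end{question}

\end{document}
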